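\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A Short Proof of the Divergence\\ of Square Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Z. Buczolich and R. D. Mauldin
that the squares are $L^1$-universally bad. Two functions of integral $c$
whose maximal square averages exceed $1$ everywhere are combined into one
such function of integral at most $c-c^3/16$, and this step is repeated.
The arithmetic consists of two elementary counts of solutions of
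congruences and Weyl's equidistribution theorem.
\end{abstract}

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space
$(X,\Sigma,\mu)$. Answering questions of Bellow and Furstenberg,
Bourgain \cite{Bo} proved that the averages
\begin{equation}\label{avg}
\frac1N\sum_{n=1}^N f(T^{n^2}x)
\end{equation}
converge almost everywhere when $f\in L^p(\mu)$ and $p>1$. He raised the
problem of the case $p=1$, which Buczolich and Mauldin \cite{BM} settled
in the negative. Their result is stated in the following terms.

\begin{definition}
We call $\{n_k\}_{k=1}^\infty$ \emph{$L^1$-universally bad} if every
non-atomic ergodic system carries an integrable $f$ whose averages
$\frac1N\sum_{k=1}^N f(T^{n_k}x)$ diverge on a set of positive measure.
\end{definition}

Atoms have to be excluded, since an ergodic system with an atom is a finite
cycle, and there \eqref{avg} always converges. We prove the theorem of
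\cite{BM} in a form which includes LaVictoire's extension \cite{La} to
subsequences of the averages.

\begin{theorem}\label{main}
The squares are $L^1$-universally bad. More precisely, if
$(X,\Sigma,\mu,T)$ is non-atomic and ergodic and $\cN\subset\N$ is infinite,
then there is a nonnegative $f\in L^1(\mu)$ such that
$$
\limsup_{N\to\infty,\ N\in\cN}\ \frac1N\sum_{n=1}^N f(T^{n^2}x)=\infty
\quad\text{for almost every }x.
$$
\end{theorem}

The proof in \cite{BM} constructs, by a double induction, many functions
whose averages simultaneously dominate pairwise independent random variables
with a prescribed distribution. It then applies the law of large numbers.
Among its inputs is the Poisson law for the gaps between quadratic residues
\cite{KR}. The simplest earlier proof known to us is that of LaVictoire
\cite{La}, which also covers higher powers and the primes, and on which the
recent divergence results of \cite{FMS} and \cite{Mo} are based. It keeps the
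double induction, the independent variables and the Poisson law.

Our argument takes two ideas from \cite{BM}; both are explained very clearly
in Section 2 of \cite{La}. The first is that a function concentrated on a
short interval modulo $Q$ has large square averages on a thickened copy $B$ of
the negatives of the quadratic residues. The second, called ``leakage'' in
\cite{BM}, is that a function which has been erased on $B$ still contributes
to long averages starting in $B$. The new point is to make these two
contributions add up to the fixed level $1$, for a single function and at
every point of $B$. This gives a recursion for one real number. It needs no
random variables, no exceptional sets and no theorem on gaps.

Section \ref{residues} contains the arithmetic. In Section \ref{perturb} we
define the objects of the induction and prove a perturbation lemma, which
takes the place of the periodic rearrangements of \cite{BM}. The induction
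step is in Section \ref{step}, and a reader who wants the idea first can
look at Remark \ref{idea} there. In Section \ref{final} we deduce Theorem
\ref{main}.

We write $\T=\R/\Z$ and $\Z_Q=\Z/Q\Z$. On a torus, $\int f$ is the integral
with respect to Haar probability measure. The indicator function of $E$ is
$\chi_E$, and $\varphi$ is Euler's function. The infinite set
$\cN\subset\N=\{1,2,\dots\}$ is fixed throughout.

\section{Quadratic residues}\label{residues}

For $Q\in\N$ and a function $v$ on $\T$ put
$$S_Qv(z)=\frac1Q\sum_{n=1}^Q v(z+n^2/Q).$$
The set $B$ and the function $g$ constructed below are essentially those of
Section 4.1 of \cite{BM}.

\begin{lemma}\label{arith}
Let $0<\gamma<1/3$ and $q,L\in\N$. There are $Q\in\N$ relatively prime to $q$,
a set $B\subset\T$ and continuous functions $u,g:\T\to[0,\infty)$ such that
\begin{enumerate}
\item if $z\notin B$, then $u(z+j/Q)\ge1$ for $j=1,\dots,L$;
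\item if $z\in B$, then $S_Qg(z)\ge1$ and $S_Qu(z)\ge2/3$;
\item $\int g<\gamma$ and $\int u<1-\gamma+\gamma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find step functions $u$ and $g$. Indeed, (i) and (ii) survive
when $u$ and $g$ are increased, and a step function has continuous majorants
with integral arbitrarily close to its own. We therefore identify
$k\in\Z_Q$ with the arc $[k/Q,(k+1)/Q)$ and work in $\Z_Q$, where translation
by $1/Q$ becomes addition of $1$.

Let $\kappa$ be a large integer, and let $Q$ be a product of $\kappa$ distinct
primes $p\equiv3\pmod4$, each greater than $\max(q,2^\kappa)$. Put
$H=\lfloor\gamma2^\kappa\rfloor-L-1$ and $h=2^{-\kappa}H$. Since
$\sum_{p\mid Q}1/p<\kappa2^{-\kappa}$, as $\kappa\to\infty$ we have
\begin{equation}\label{limits}
h\to\gamma,\qquad \frac{\varphi(Q)}Q\to1,\qquad
\prod_{p\mid Q}\Bigl(1+\frac1p\Bigr)\to1.
\end{equation}
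We use two standard counts of pairs $(n,m)\in\Z_Q^2$:
\begin{align}
\#\{(n,m):n^2-m^2=t\}&=\varphi(Q)
 &&\text{for every unit }t\in\Z_Q,\label{minus}\\
\#\{(n,m):n^2+m^2=t\}&\le\prod_{p\mid Q}(p+1)
 &&\text{for every }t\in\Z_Q.\label{plus}
\end{align}
For \eqref{minus}, note that $(n,m)\mapsto(n-m,n+m)$ is a bijection because
$Q$ is odd, and that $n-m$ can be any unit and then determines $n+m$. For
\eqref{plus}, the Chinese remainder theorem lets us work modulo one prime
$p\equiv3\pmod4$. In the field with $p^2$ elements, $w=n+m\sqrt{-1}$
determines $(n,m)$ and satisfies $w^p=n-m\sqrt{-1}$. So the equation reads
$w^{p+1}=t$, and it has at most $p+1$ roots.

Let $R$ be the set of squares of units of $\Z_Q$. Each element of $R$ has
exactly $2^\kappa$ square roots, so $\#R=2^{-\kappa}\varphi(Q)$. Define
$$
I=\{1-L,\dots,H\},\qquad B=I-R,\qquad D=\{1,\dots,H\}-R,
$$
$$
g=2^{-\kappa}Q\,\chi_I,\qquad u=1-\chi_D .
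$$

(i) If $z+j\in D$ and $1\le j\le L$, then $z\in B$.

(ii) If $z=i-r$ with $i\in I$ and $r\in R$, then $z+n^2\in I$ for each of the
$2^\kappa$ square roots $n$ of $r$. Hence $S_Qg(z)\ge1$. Next, each $n$ with
$z+n^2\in D$ gives at least $2^\kappa$ triples $(i,n,m)$ with $1\le i\le H$
and $n^2+m^2=i-z$. By \eqref{plus} and \eqref{limits}, for large $\kappa$ and
all $z$,
$$
1-S_Qu(z)=S_Q\chi_D(z)\le h\prod_{p\mid Q}\Bigl(1+\frac1p\Bigr)<\frac13 .
$$

(iii) We have $\int g=2^{-\kappa}(H+L)<\gamma$. If $1\le i<j\le H$, then $j-i$
is a unit, being smaller than every prime factor of $Q$. A point of
$(i-R)\cap(j-R)$ corresponds to a pair of elements of $R$ with difference
$j-i$, and so to $4^\kappa$ solutions of $n^2-m^2=j-i$. By \eqref{minus} there
are at most $4^{-\kappa}\varphi(Q)$ such points. The first two terms of
inclusion--exclusion now give
$$
\frac{\#D}Q\ge\frac{\varphi(Q)}Q
\left(H2^{-\kappa}-\binom H2 4^{-\kappa}\right)
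\ge\frac{\varphi(Q)}Q\Bigl(h-\frac{h^2}2\Bigr).
$$
By \eqref{limits} the right side tends to $\gamma-\gamma^2/2$. Thus
$\int u=1-\#D/Q<1-\gamma+\gamma^2$ for large $\kappa$.
\end{proof}

\section{Irrational perturbations}\label{perturb}

We shall multiply functions by $u$ and $g$, whose values at $z+n^2/Q$ depend
on the residue class of $n$. For this reason we keep track of averages over
residue classes. Given $f:\T^d\to\R$, $\alpha\in\T^d$ and a class $a$ modulo
$q$, put
$$
A^{a,q}_{N,\alpha}f(x)=\frac qN
\sum_{\substack{1\le n\le N\\ n\equiv a\ (\mathrm{mod}\ q)}}f(x+n^2\alpha).
$$
Splitting the class $a$ into $m$ classes modulo $qm$, we get for every $N$
\begin{equation}\label{split}
A^{a,q}_{N,\alpha}f=\frac1m
\sum_{\substack{b\in\Z_{qm}\\ b\equiv a\ (\mathrm{mod}\ q)}}
A^{b,qm}_{N,\alpha}f .
\end{equation}

\begin{definition}
Let $q\in\N$. A \emph{$q$-pair} $(f,\alpha)$ consists of a continuous function
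$f:\T^d\to[0,\infty)$ and a point $\alpha\in\T^d$, for some $d\in\N$, such
that for every $x\in\T^d$ there is an $N\in\cN$ with
\begin{equation}\label{dom}
A^{a,q}_{N,\alpha}f(x)>1\quad\text{for all }a\in\Z_q .
\end{equation}
\end{definition}

Observe that \eqref{dom} forces $N\ge q$, as none of the $q$ sums can be empty.

The next lemma uses Weyl's theorem \cite{We}: if $P$ is a real quadratic
polynomial with irrational leading coefficient, then
$\frac1J\sum_{j=1}^Je^{2\pi iP(j)}\to0$ as $J\to\infty$.

\begin{lemma}\label{weyl}
If $(f,\alpha_0)$ is a $q$-pair on $\T^d$, then there are $\alpha\in\T^d$ and
$L\in\N$ such that
\begin{enumerate}
\item for every $x\in\T^d$, \eqref{dom} holds for some $N\in\cN$ with
$N^2\le L$;
\item for every $m\in\N$ and $b\in\Z_m$, $A^{b,m}_{N,\alpha}f\to\int f$
uniformly as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $N\in\cN$ the set of $(x,\alpha)$ satisfying \eqref{dom} is open.
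Finitely many of these sets cover the compact set $\T^d\times\{\alpha_0\}$,
and their union then contains $\T^d\times V$ for a neighborhood $V$ of
$\alpha_0$. This gives an $L$ for which (i) holds for all $\alpha\in V$.

Choose $\alpha\in V$ so that $k\cdot\alpha$ is irrational for every nonzero
$k\in\Z^d$; almost every $\alpha$ will do. With the character
$e^{2\pi ik\cdot x}$ in place of $f$, (ii) is clear for $k=0$, and for
$k\ne0$ it is Weyl's theorem with $P(j)=(mj+b)^2\,k\cdot\alpha$. The operators
$A^{b,m}_{N,\alpha}$ have norm at most $m$ on $C(\T^d)$, so (ii) follows by
approximating $f$ uniformly by trigonometric polynomials.
\end{proof}

\section{$q$-pairs with small integral}\label{step}

\begin{definition}
A number $c>0$ is \emph{admissible} if for every $q\in\N$ there is a $q$-pair
$(f,\alpha)$ with $\int f\le c$.
\end{definition}

\begin{lemma}\label{improve}
If $0<c<4/3$ and $c$ is admissible, then so is $c-c^3/16$.
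\end{lemma}

\begin{remark}\label{idea}
We shall form $uf+(1-c/2)gf'$ from two functions $f$ and $f'$ of integral
$c$, where $f'$ works at much greater lengths $N$ than $f$. Off $B$ we use
short averages, which see all of $f$. On $B$ we use long averages. These still
collect $c/2$ from $uf$, so the second term only has to supply $1-c/2$. This
discount saves $\gamma c^2/2$ in the integral, while the overlaps in Lemma
\ref{arith} cost at most $\gamma^2c$. For small $\gamma$ the saving is the
larger of the two.
\end{remark}

\begin{proof}[Proof of Lemma \ref{improve}]
Fix $q\in\N$ and put $\gamma=c/4<1/3$.

\medskip\noindent
\emph{Choice of the new pair.}
We make four choices, in this order.

First, take a $q$-pair $(f,\alpha)$ on a torus $\T^d$ with $\int f\le c$.
Adding a nonnegative constant to $f$, we may assume that $\int f=c$. Changing
$\alpha$, we may assume that the conclusions of Lemma \ref{weyl} hold for
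some $L$.

Second, apply Lemma \ref{arith} to $\gamma$, $q$ and $L$ to obtain $Q$, $B$,
$u$ and $g$.

Third, by Lemma \ref{weyl}(ii), choose $N_0\in\N$ so that
\begin{equation}\label{old}
A^{b,qQ}_{N,\alpha}f(x)\ge\frac{3c}4
\quad\text{for all }N\ge N_0,\ b\in\Z_{qQ}\text{ and }x\in\T^d .
\end{equation}

Fourth, use the admissibility of $c$ again to take a $qQN_0$-pair
$(f',\beta)$ on a torus $\T^{d'}$ with $\int f'\le c$.

On the torus $\T^d\times\T^{d'}\times\T$ define
$$
F(x,y,z)=u(z)f(x)+\Bigl(1-\frac c2\Bigr)g(z)f'(y),
\qquad \theta=(\alpha,\beta,1/Q).
$$
Both terms of $F$ are continuous and nonnegative. By Lemma \ref{arith}(iii),
$$
\int F\le(1-\gamma+\gamma^2)c+\Bigl(1-\frac c2\Bigr)\gamma c
=c+\gamma^2c-\frac{\gamma c^2}2=c-\frac{c^3}{16}.
$$
It remains to show that $(F,\theta)$ is a $q$-pair. Fix a point $(x,y,z)$.

\medskip\noindent
\emph{The case $z\notin B$.}
By Lemma \ref{weyl}(i), choose $N\in\cN$ with $N^2\le L$ for which \eqref{dom}
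holds at $x$. By Lemma \ref{arith}(i), $u(z+n^2/Q)\ge1$ for $1\le n\le N$.
Hence for all $a\in\Z_q$,
$$
A^{a,q}_{N,\theta}F(x,y,z)\ge A^{a,q}_{N,\alpha}f(x)>1 .
$$

\medskip\noindent
\emph{The case $z\in B$.}
Choose an $N\in\cN$ provided by the $qQN_0$-pair $(f',\beta)$ at $y$. Then
$N\ge qQN_0\ge N_0$, so \eqref{old} applies. Moreover, by \eqref{split},
\begin{equation}\label{new}
A^{b,qQ}_{N,\beta}f'(y)>1\quad\text{for all }b\in\Z_{qQ}.
\end{equation}
If $n\equiv b\pmod{qQ}$, then $z+n^2/Q$ is the point $z_b=z+b^2/Q$ of $\T$.
Therefore
$$
A^{b,qQ}_{N,\theta}F(x,y,z)=u(z_b)\,A^{b,qQ}_{N,\alpha}f(x)
+\Bigl(1-\frac c2\Bigr)g(z_b)\,A^{b,qQ}_{N,\beta}f'(y).
$$
Given $a\in\Z_q$, average this over the $Q$ classes $b\in\Z_{qQ}$ with
$b\equiv a\pmod q$. Since $q$ and $Q$ are relatively prime, these $b$ take
each value modulo $Q$ exactly once. So the mean of $u(z_b)$ is
$S_Qu(z)\ge2/3$ and the mean of $g(z_b)$ is $S_Qg(z)\ge1$, by Lemma
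\ref{arith}(ii). From \eqref{split}, \eqref{old} and \eqref{new} we obtain
\[
A^{a,q}_{N,\theta}F(x,y,z)>\frac23\cdot\frac{3c}4+\Bigl(1-\frac c2\Bigr)=1 .
\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{final}

Iterating Lemma \ref{improve} gives the following statement about rotations.

\begin{theorem}\label{torus}
For every $\varepsilon>0$ there are $d,L\in\N$, $\alpha\in\T^d$ and a
continuous $f:\T^d\to[0,\infty)$ such that $\int f\le\varepsilon$ and
$$
\max_{N\in\cN,\ N^2\le L}\ \frac1N\sum_{n=1}^Nf(t+n^2\alpha)>1
\quad\text{for every }t\in\T^d .
$$
\end{theorem}

\begin{proof}
The constant function $5/4$ satisfies \eqref{dom} for any given $q$ once $N$
is large, so $c_0=5/4$ is admissible. By Lemma \ref{improve}, so are all the
numbers $c_{j+1}=c_j-c_j^3/16$. They are positive and decreasing, and their
limit $c$ satisfies $c=c-c^3/16$, so it is $0$. Hence there is a $1$-pair with
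integral at most $\varepsilon$. Apply Lemma \ref{weyl}(i) to it.
\end{proof}

In particular, no weak $(1,1)$ maximal inequality holds for \eqref{avg} with a
constant independent of the system. In \cite{BM} universal badness is deduced
from this by the principles of Conze \cite{Co} and Sawyer \cite{Sa}. As our
lower bound holds at every point, a standard tower argument is enough, and we
include it.

\begin{proof}[Proof of Theorem \ref{main}]
For a measurable $\psi\ge0$ on $X$ write
$$
\psi^*(x)=\sup_{N\in\cN}\frac1N\sum_{n=1}^N\psi(T^{n^2}x).
$$
We first show that for each $\varepsilon>0$ there is such a $\psi$ with
\begin{equation}\label{transfer}
\int_X\psi\,d\mu\le\varepsilon\qquad\text{and}\qquad
\mu\{\psi^*\le1\}\le\varepsilon .
\end{equation}
Take $d$, $L$, $\alpha$ and $f$ from Theorem \ref{torus}. Since $\mu$ is
non-atomic, there is a set $E$ with $0<\mu(E)\le\varepsilon/L$. By ergodicity
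the entrance time
$$r(x)=\inf\{k\ge0:T^kx\in E\}$$
is finite almost everywhere. Also $\mu\{r<L\}\le L\mu(E)\le\varepsilon$.

For $t\in\T^d$ put $\psi_t(x)=f(t-r(x)\alpha)$, with $\psi_t(x)=0$ if
$r(x)=\infty$. By Fubini's theorem the mean over $t$ of $\int_X\psi_t\,d\mu$
is $\int f$, so we can fix $t$ with $\int_X\psi_t\,d\mu\le\varepsilon$. If
$L\le r(x)<\infty$ and $n^2\le L$, then $r(T^{n^2}x)=r(x)-n^2$, and so
$$
\psi_t(T^{n^2}x)=f\bigl(t-r(x)\alpha+n^2\alpha\bigr).
$$
For these $x$, Theorem \ref{torus} gives $\psi_t^*(x)>1$. This proves
\eqref{transfer}.

Now let $f_j\ge0$ satisfy \eqref{transfer} with $\varepsilon=4^{-j}$, and put
$\Phi=\sum_{j\ge1}2^jf_j$. Then $\int_X\Phi\,d\mu\le1$. By the
Borel--Cantelli lemma, almost every $x$ satisfies
$\Phi^*(x)\ge2^jf_j^*(x)>2^j$ for all large $j$. Thus $\Phi^*=\infty$ almost
everywhere. Each single average of $\Phi$ is finite almost everywhere, so the
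upper limit of these averages along $\cN$ is infinite almost everywhere.
Taking $\cN=\N$ shows that the squares are $L^1$-universally bad.
\end{proof}

\end{document}
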